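\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=false, pdfborder={0 0 0}]{hyperref}

\title[Box spaces and Schreier graphs of elementary amenable groups]{The asymptotic dimension of box spaces and Schreier graphs of elementary amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Sym}{\operatorname{Sym}}
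\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that the asymptotic dimension of any box space of an elementary amenable group is the Hirsch length of the group. The upper bound holds uniformly over all Schreier graphs of the group.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{box space} assembles a sequence of finite quotients of a group into one metric space. Its large-scale geometry can be much more complicated than that of the group: a free group is a tree, and yet some of its box spaces are expanders. In this paper we compare the two by means of Gromov's \emph{asymptotic dimension} \cite{Gro}, and find that for elementary amenable groups they always agree.

Fix a finite generating set of a group $G$. Every transitive $G$-set, and in particular every quotient of $G$, then carries the metric of its Schreier graph. By the \emph{coarse disjoint union} of finite metric spaces $X_1,X_2,\ldots$ we mean their disjoint union, with points of $X_m$ and $X_n$ placed at distance $\diam X_m+\diam X_n+m+n$ when $m\ne n$. The other usual conventions give coarsely equivalent spaces.

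\begin{definition}[box space]
A \emph{filtration} of $G$ is a decreasing sequence $(N_n)$ of normal subgroups of finite index with trivial intersection. The corresponding \emph{box space} $\Box_{(N_n)}G$ is the coarse disjoint union of the groups $G/N_n$.
\end{definition}

Call a family of subsets of a metric space \emph{$R$-disjoint} if points in different members are more than $R$ apart.

\begin{definition}[asymptotic dimension]
A metric space $X$ satisfies $\asdim X\le d$ if for each $R$ there is some $D$ such that $X$ is covered by $d+1$ families, each $R$-disjoint and made up of sets of diameter at most $D$. A collection of spaces has asymptotic dimension at most $d$ \emph{uniformly} if for each $R$ one value of $D$ serves for all of them.
\end{definition}

The \emph{elementary amenable} groups are those built from finite and abelian groups by extensions and directed unions. They include all virtually solvable groups. Such a group $G$ has a \emph{Hirsch length} $h(G)\in\{0,1,\ldots,\infty\}$, whose properties we recall in Section~\ref{sec:background}. One has $\asdim G\le h(G)$ \cite{DS,FW}, and Dranishnikov and Smith \cite[Theorem 3.5]{DS} proved equality for virtually polycyclic groups. Equality in general is recorded as an open problem in \cite[\S4.3]{EM}.

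Turning to box spaces, Szab\'o, Wu and Zacharias \cite{SWZ} found a finite-dimensional one for each finitely generated virtually nilpotent group. Delabie and Tointon \cite[Theorem 1.3]{DT} then proved that all box spaces of such a group have dimension $h(G)$. Finn-Sell and Wu \cite{FW} had announced the upper bound $h(G)$ for all residually finite elementary amenable groups, and asked whether it is always attained. Their proof of the bound has a gap, however, which is explained in the introductions of \cite{DT} and \cite{Pil}. Pilgrim \cite{Pil} recovered their extension theorem under a separation hypothesis on the filtration, and deduced for instance that box spaces of the solvable Baumslag--Solitar groups have dimension $2$.

The most general earlier result that we know of is due to Conley, Jackson, Marks, Seward and Tucker-Drob \cite[Theorem 1.3]{CJMST}. It concerns dynamic asymptotic dimension, and by \cite[Theorem D]{Pil} it implies that $\asdim\Box_{(N_n)}G=\asdim G$ whenever $G$ has a normal series of the following kind. Each factor is finite, an increasing union of finite \emph{characteristic} subgroups, or torsion-free abelian of finite rank, except that the top factor may also have polynomial growth or be $(\Z/2\Z)\wr\Z$. This covers the virtually solvable groups of finite Pr\"ufer rank, polycyclic groups among them. It does not allow an arbitrary locally finite normal subgroup, even one with quotient $\Z$.

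Our main result needs no restriction on the series or on the filtration, and answers the question of Finn-Sell and Wu for finitely generated groups.

\begin{theorem}\label{thm:main}
Suppose that $G$ is finitely generated, residually finite and elementary amenable. Then every filtration $(N_n)$ of $G$ satisfies
\[
\asdim\Box_{(N_n)}G=\asdim G=h(G).
\]
\end{theorem}

For the upper bound the subgroups need not be nested, normal or of finite index.

\begin{theorem}\label{thm:schreier}
Suppose that $G$ is finitely generated and elementary amenable. Then $\asdim G=h(G)$, and the Schreier graphs of all subgroups of $G$ have asymptotic dimension at most $h(G)$ uniformly.
\end{theorem}

Thus in Theorem~\ref{thm:main} the \emph{full} box space, formed from all finite quotients of $G$, has dimension exactly $h(G)$ as well. For virtually nilpotent $G$ this space was shown to be finite-dimensional in \cite[Corollary 4.2]{DT}. We also obtain a formula for sequences of finite groups that are not given as quotients of one elementary amenable group.

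\begin{corollary}\label{cor:marked}
Let $G_1,G_2,\ldots$ be finite groups, each marked with a generating $m$-tuple, and let $X$ be the coarse disjoint union of their Cayley graphs. Let $\mathcal L$ be the set of limits of subsequences of $(G_n)$ in the space of marked groups. If every group in $\mathcal L$ is elementary amenable, then $\asdim X=\sup_{L\in\mathcal L}h(L)$.
\end{corollary}

For example, the groups $\Sym(n)$ with generators $(1\;2)$ and $(1\;2\;\cdots\;n)$ converge to the extension of the finitary symmetric group on $\Z$ by the shift. Their coarse disjoint union therefore has asymptotic dimension $1$.

\begin{remark*}
Box spaces of non-amenable groups have infinite asymptotic dimension \cite[Remark 11.38 and Proposition 11.39]{Roe}. With the Tits alternative, Theorem~\ref{thm:main} thus determines the dimension of every box space of every finitely generated linear group. It is expected that $\asdim\Box_{(N_n)}G=\asdim G$ for all amenable $G$ (see the introduction of \cite{Pil} and \cite[Proposition 3.1]{DT}), and this we do not prove. A counterexample would have to be an amenable group of finite asymptotic dimension that is not elementary amenable. We know of no such group; compare \cite[Question A]{ErMi}.
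\end{remark*}

The main difficulty is to pass from an amenable group $N$ to an extension $G$ with $G/N\cong\Z$. A finite quotient of $G$ need not map onto any large cyclic group, so there may be no map to which a fibring theorem can be applied. We show instead that the quotient can be cut into three pieces, on each of which the homomorphism $G\to\Z$ does define a height function. The first piece is a random system of walls. The Lov\'asz local lemma lets us place the walls so that they block every long path that climbs quickly, and a set without such paths splits into the other two pieces.

Section~\ref{sec:background} sets up notation and the results that we quote. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:graded} the decomposition into three pieces. In Section~\ref{sec:ext} we prove an extension theorem for arbitrary actions, Theorem~\ref{thm:ext}, from which the results above follow.

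\section{Background}\label{sec:background}

Throughout, $G$-sets are countable and $G$ acts on them on the right. Actions are not assumed to be free.

\bigskip
\noindent\textsc{The dimension of an action.} A \emph{scale} of $G$ is a finite symmetric subset $E\subset G$ containing the identity. If $A$ is a subset of a $G$-set, its \emph{$E$-components} are the components of the graph on $A$ that joins $x$ to $y$ when $y\in xE$. We call $A$ \emph{$(E,M)$-small} if each of them has at most $M$ points. Subsets of an $(E,M)$-small set are $(E,M)$-small.

We write $\dim_GA$ for the least $d\ge0$ such that, for every scale $E$, there is some $M$ for which $A$ is a union of $d+1$ sets that are $(E,M)$-small. If there is no such $d$ then $\dim_GA=\infty$. For a whole $G$-set this is the asymptotic dimension of the action, as in \cite[Lemma 2.2]{CJMST}. Since scales are finite,
\begin{equation}\label{eq:directed}
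\dim_GA=\sup_\alpha\dim_{G_\alpha}A
\end{equation}
whenever $G$ is the directed union of subgroups $G_\alpha$.

\begin{lemma}\label{lem:dictionary}
Let $G$ be finitely generated and let $X_1,X_2,\ldots$ be transitive $G$-sets. Then $\dim_G\bigsqcup_nX_n\le d$ if and only if the $X_n$ have asymptotic dimension at most $d$ uniformly. If the $X_n$ are finite, this holds if and only if their coarse disjoint union has asymptotic dimension at most $d$.
\end{lemma}
\begin{proof}
Let $S$ be the generating scale that defines the metrics. Every scale lies in some $S^R$. The $S^R$-components of an $(S^R,M)$-small subset of $X_n$ are $R$-disjoint and have diameter at most $RM$. Conversely, the union of an $R$-disjoint family of sets of diameter at most $D$ is $(S^R,|S|^D)$-small. The last assertion is \cite[Corollary 2.5]{DT}.
\end{proof}

In particular, $\dim_GG=\asdim G$. The next lemma is immediate from the definitions.

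\begin{lemma}\label{lem:pullback}
Let $A$ be a subset of a $G$-set and $B$ a subset of an $H$-set, and let $E\subset G$ and $E'\subset H$ be scales. Suppose that $f:A\to B$ is at most $k$-to-one, and that $f(y)\in f(x)E'$ whenever $x,y\in A$ and $y\in xE$. Then the preimage of an $(E',M)$-small set is $(E,kM)$-small.
\end{lemma}

We need a quantitative form of the finite union theorem of Bell and Dranishnikov \cite{BD1}.

\begin{lemma}\label{lem:union}
Let $E$ be a scale of $G$.
\begin{enumerate}
\item If $A$ is $(E,M)$-small and $B$ is $(E^{M+1},M')$-small, then $A\cup B$ is $(E,M+M'|E|^M)$-small.
\item Let $k\ge1$, and let $\mu$ assign a positive integer to each scale. There exist scales $E_1,\ldots,E_k$ and an integer $M$ such that $A_1\cup\cdots\cup A_k$ is $(E,M)$-small whenever each $A_i$ is $(E_i,\mu(E_i))$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C$ be an $E$-component of $A\cup B$. If $C$ misses $B$ then $|C|\le M$. Suppose that it meets $B$. A simple path in $C$ has at most $M$ consecutive vertices outside $B$, so $C\cap B$ lies in one $E^{M+1}$-component of $B$ and $C\subset(C\cap B)E^M$. This proves (1).

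For (2), put $E_1=E$ and $M_1=\mu(E)$, and then $E_{i+1}=E^{M_i+1}$ and $M_{i+1}=M_i+\mu(E_{i+1})|E|^{M_i}$. By (1) and induction, $A_1\cup\cdots\cup A_i$ is $(E,M_i)$-small.
\end{proof}

Recall that groups $G_n$ marked with generating $m$-tuples \emph{converge} to a marked group $L$ if, for each word $w$ and all large $n$, the word $w$ is trivial in $G_n$ exactly when it is trivial in $L$. Every sequence has a convergent subsequence, and the quotients of $G$ along a filtration converge to $G$. The following is a variant of \cite[Lemma 2.7]{DT}.

\begin{lemma}\label{lem:limit}
If finite marked groups $G_n$ converge to $L$, then their coarse disjoint union has asymptotic dimension at least $\asdim L$.
\end{lemma}
\begin{proof}
Suppose that the union has dimension $d<\infty$. The free group of rank $m$ acts on $L$ and on every $G_n$. Given a scale $E$ of this free group, choose $M$ such that each $G_n$ is a union of $d+1$ sets that are $(E,M)$-small. Let $Y\subset L$ be finite, and represent each of its elements by a word. For large $n$, evaluating these words in $G_n$ gives an injection to which Lemma~\ref{lem:pullback} applies with $E'=E$. Hence $Y$ is a union of $d+1$ sets that are $(E,M)$-small. By compactness of $\{0,\ldots,d\}^L$, so is $L$.
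\end{proof}

\noindent\textsc{Finite covers.} Given a homomorphism $\pi:G\to Q$ and a $G$-set $X$, we let $G$ act on $X\times Q$ by $(x,q)g=(xg,q\pi(g))$. This commutes with the action of $Q$ by left multiplication on the second coordinate. When $Q$ is finite, we can return from $X\times Q$ to $X$ using a theorem of Kasprowski.

\begin{theorem}[\cite{Kas}]\label{thm:kas}
Let a finite group $Q$ act by isometries on a proper metric space $Y$. Give $Q\backslash Y$ the metric $d(Qy,Qy')=\min_{q\in Q}d(y,qy')$. Then $\asdim(Q\backslash Y)=\asdim Y$.
\end{theorem}

\begin{corollary}\label{cor:descent}
Let $\pi:G\to Q$ be a homomorphism to a finite group, and let $A$ be a subset of a $G$-set $X$. Then $\dim_GA\le\dim_G(A\times Q)$.
\end{corollary}
\begin{proof}
We may suppose that $A$ is infinite and that $d=\dim_G(A\times Q)$ is finite. Fix a scale $E$, and enumerate $X$ as $x_1,x_2,\ldots$. Make $X\times Q$ into a graph by joining $z$ to $zg$ by an edge of length $1$ for each $g\in E$, and joining $(x_i,q)$ to $(x_{i+1},q')$ by an edge of length $i$ for all $q,q'\in Q$. This graph is connected and has bounded degree. Its path metric is $Q$-invariant, and the balls of any given radius have bounded cardinality.

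Let $R\in\N$. Only finitely many edges of the second kind have length at most $R$, so for all but finitely many $z$ the closed $R$-ball about $z$ is $zE^R$. The $E^R$-components of an $(E^R,M)$-small set therefore form an $R$-disjoint, uniformly bounded family once finitely many of them have been merged. It follows that the subspace $A\times Q$ has asymptotic dimension at most $d$, and by Theorem~\ref{thm:kas} so does its quotient $A$.

In the quotient metric, points $x,y\in A$ with $y\in xE$ are at distance at most $1$, and balls of a given radius again have bounded cardinality. The union of a $1$-disjoint, uniformly bounded family is thus $(E,M')$-small for some $M'$, and $A$ is covered by $d+1$ such unions.
\end{proof}

\noindent\textsc{Elementary amenable groups.} These form the smallest class that contains $\Z$ and all finite groups and is closed under extensions and directed unions. The class is also closed under subgroups and quotients \cite{Chou}. The Hirsch length is $0$ for finite groups and $1$ for $\Z$. It satisfies $h(G)=h(N)+h(G/N)$ for $N\lhd G$, and $h(G)$ is the supremum of $h(H)$ over the finitely generated subgroups $H$ of $G$ \cite[Theorem 1.8]{Hil}.

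The \emph{homological dimension} $\hd_\R G$ is the supremum of those $n$ for which $H_n(G;V)\ne0$ for some $\R G$-module $V$. The next result, which goes back to Stammbach in the solvable case, is a special case of the main theorem of Kropholler and Mart\'inez-P\'erez.

\begin{theorem}[\cite{KMP}]\label{thm:kmp}
If $G$ is elementary amenable, then $\hd_\R G$ is either infinite or equal to $h(G)$.
\end{theorem}

\noindent\textsc{The local lemma.} We use the local lemma of Erd\H{o}s and Lov\'asz in the following form. It has been applied to asymptotic dimension before, notably by Bernshteyn and Yu \cite{BY} for graphs of polynomial growth.

\begin{lemma}[see {\cite[Corollary 5.1.2]{AS}}]\label{lem:lll}
Consider finitely many events, each of probability at most $q$ and each determined by a specified finite subset of a family of independent random variables. Suppose that each event shares a variable with at most $D$ of the events, itself included. If $3qD\le1$, then with positive probability none of the events occurs.
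\end{lemma}

\section{A lower bound for amenable groups}\label{sec:lower}

The next proposition may well be known to experts. The idea of averaging to obtain coarse control of homological dimension is that of Shalom \cite{Sha} and Sauer \cite{Sau}.

\begin{proposition}\label{prop:hd}
Every finitely generated amenable group $G$ satisfies $\hd_\R G\le\asdim G$.
\end{proposition}
\begin{proof}
Suppose that $d=\asdim G$ is finite. Let $C_n=\bigwedge^{n+1}\R G$ be the space of oriented real $n$-chains of the simplex with vertex set $G$, with $G$ acting by left multiplication. Each $C_n$ is a direct summand of the free module $\R[G^{n+1}]$, so $C_*$ is a projective resolution of $\R$.

Let $V$ be a right $\R G$-module, let $n>d$, and let $z\in V\otimes_{\R G}C_n$ be a cycle. Write $z$ as a finite sum of terms $v\otimes(x_0\wedge\cdots\wedge x_n)$, and let $E$ be a scale containing all the elements $x_i^{-1}x_l$ that arise from these terms. Partition $G$ into $d+1$ sets that are $(E,M)$-small, and let $f:G\to G$ collapse each $E$-component of each part to one of its points. For $g\in G$ put $f_g(x)=g^{-1}f(gx)$. Then $f_g(x)\in xE^M$, so for each chain $c\in C_*$ the function $g\mapsto(f_g)_*c$ takes only finitely many values. Using a right-invariant mean $\nu$ on $G$, we may therefore define
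\[
Tc=\int_G(f_g)_*c\;d\nu(g).
\]
Each $(f_g)_*$ is a chain map preserving the augmentation, and hence so is $T$. The identity $f_g(yx)=yf_{gy}(x)$ shows that $T$ is $G$-equivariant. Thus $T$ is equivariantly chain homotopic to the identity, and $z$ is homologous to $(1\otimes T)z$.

For each term of $z$ and each $g$, any two of the points $gx_0,\ldots,gx_n$ that lie in the same part lie in the same $E$-component of it. So $f_g$ takes at most $d+1<n+1$ values on $x_0,\ldots,x_n$, and $(f_g)_*(x_0\wedge\cdots\wedge x_n)=0$. Hence $(1\otimes T)z=0$, and $H_n(G;V)=0$.
\end{proof}

Together with Theorem~\ref{thm:kmp}, this gives the lower bound that we need.

\begin{corollary}\label{cor:lower}
Every finitely generated elementary amenable group $G$ satisfies $\asdim G\ge h(G)$.
\end{corollary}

\section{Height functions on actions of amenable groups}\label{sec:graded}

In this section $\pi:G\to\Z$ is a surjective homomorphism with amenable kernel $N$, and $X$ is a $G$-set. Given a scale $E$, we call $A\subset X$ \emph{$E$-graded} if there is a function $\theta:A\to\Z$ such that
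\[
\theta(xg)=\theta(x)+\pi(g)\qquad\text{whenever $g\in E$ and $x,xg\in A$.}
\]
A point fixed by an element of $E\setminus N$ lies in no $E$-graded set, so some points have to be set aside. For a finite set $F\subset G$, put
\[
P_F=\{x\in X: xf=x\text{ for some }f\in F\setminus N\}.
\]
If $X=G/N_n$ for a filtration $(N_n)$, then $P_F$ is empty once $n$ is large.

\begin{proposition}\label{prop:three}
For every scale $E$ there is a finite set $F\subset G$ such that $X\setminus P_F$ is a union of three $E$-graded sets.
\end{proposition}

We fix $E$ for the rest of the section. Enlarging it if necessary, we assume that it contains an element $t$ with $\pi(t)=1$, and we put $r=\max_{g\in E}|\pi(g)|\ge1$.

A \emph{path} of length $\ell\ge0$ is a tuple $(x;g_1,\ldots,g_\ell)$ with $x\in X$ and $g_i\in E$. Its \emph{vertices} are the points $x_i=xg_1\cdots g_i$ and its \emph{heights} are the integers $\eta_i=\pi(g_1\cdots g_i)$, for $0\le i\le\ell$. Its \emph{rise} is $\eta_\ell$. The path is \emph{in} a set if all its vertices belong to that set, and \emph{misses} the set if none does. A set is $E$-graded if and only if every closed path in it has rise $0$.

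We begin with two sources of graded sets. The first uses a longest-path potential, as in Minty's theorem on graph colouring \cite{Min}.

\begin{lemma}\label{lem:slow}
Let $Z\subset X$ and $n\ge1$, and suppose that every path of length $n$ in $Z$ has rise at most $n/2$. Then $Z$ is a union of two $E$-graded sets.
\end{lemma}
\begin{proof}
For $x\in Z$, let $u(x)$ be the supremum of $\operatorname{rise}(\gamma)-\frac12\operatorname{length}(\gamma)$ over the paths $\gamma$ in $Z$ that end at $x$. Cutting $\gamma$ into pieces of length $n$ and a shorter remainder shows that $0\le u(x)\le rn$. In particular $u(x)\in\frac12\Z$.

Let $g\in E$ and $x,xg\in Z$. Appending $g$ to paths that end at $x$ gives $u(xg)\ge u(x)+\pi(g)-\frac12$. The same argument applies to $g^{-1}$, so
\[
|u(xg)-u(x)-\pi(g)|\le\tfrac12.
\]
If $u(xg)-u(x)$ is an integer, the left-hand side must vanish. The sets $u^{-1}(\Z)$ and $u^{-1}(\Z+\frac12)$ are therefore graded by $\lfloor u\rfloor$.
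\end{proof}

The second source supplies the walls. Given a function $\lambda:X\to\R$, let $W(\lambda)$ be the set of $x\in X$ that satisfy both of the following conditions.
\begin{itemize}
\item[(W1)] We have $\lambda(xg)=\lambda(xg')$ for all $g,g'\in E^{3r}$ with $\pi(g)=\pi(g')$.
\item[(W2)] For some $a\in\{0,\ldots,r-1\}$ we have $\lambda(xt^{-a})>\lambda(xt^{b-a})$ for all integers $b$ with $0<|b|\le2r$.
\end{itemize}
Whether $x\in W(\lambda)$ depends only on the restriction of $\lambda$ to $xE^{3r}$.

\begin{lemma}\label{lem:walls}
The set $W(\lambda)$ is $E$-graded for every $\lambda$.
\end{lemma}
\begin{proof}
For $x\in W(\lambda)$, let $\theta(x)$ be a value of $a$ as in (W2). Suppose that $g\in E$ and that $x$ and $y=xg$ lie in $W(\lambda)$. Put $b=\theta(x)+\pi(g)-\theta(y)$, so that $|b|\le2r-1$. If $b\ne0$ then
\[
\lambda(xt^{-\theta(x)})>\lambda(xt^{b-\theta(x)})=\lambda(xgt^{-\theta(y)})>\lambda(xgt^{-b-\theta(y)})=\lambda(xt^{-\theta(x)}).
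\]
Here the inequalities are (W2) at $x$ and at $y$, and the equalities are (W1) at $x$. This contradiction shows that $b=0$.
\end{proof}

We now choose $\lambda$ at random, in such a way that Lemma~\ref{lem:slow} will apply off $W(\lambda)$. The order in which the parameters are chosen is important. First take $s\in\N$ so large that, with $j=16rs$ and $p=\frac12|E|^{-36rj}$, we have
\begin{equation}\label{eq:s}
\frac{(4r)^s}{s!}\le\frac p2.
\end{equation}
This is possible because $p$ decays only exponentially in $s$. Next put $\delta=p/(2|E^{2j}|)$. Since $N$ is amenable, there is a non-empty finite set $\Phi\subset N$ with
\begin{equation}\label{eq:folner}
|t^{-\pi(g)}g\Phi\mathbin{\triangle}\Phi|\le\delta|\Phi|\qquad\text{for all }g\in E^{2j}.
\end{equation}
We have no control over the size of $\Phi$. Nevertheless, we can take $k\in\N$ so large that, with $n=36rjk$,
\begin{equation}\label{eq:k}
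3(n+1)^2|E^{3r}\Phi|^2\,2^{-k}\le1.
\end{equation}
Finally, put $F=E^{2n}\Phi\Phi^{-1}E^{2n}$.

For $x\in X$, let $\Omega(x)$ be the set $x\Phi$ counted with multiplicity, that is,
\[
\Omega(x)=\bigl\{(y,i)\in X\times\N:1\le i\le|\{\phi\in\Phi:x\phi=y\}|\bigr\}.
\]
Let $(\xi_\omega)_{\omega\in X\times\N}$ be independent and uniform on $[0,1]$, and set
\[
\lambda(x)=\max_{\omega\in\Omega(x)}\xi_\omega,\qquad W=W(\lambda).
\]
This way of giving nearly equal sets the same label is Broder's min-wise hashing \cite{Bro}. As $|\Omega(x)|=|\Phi|$ for every $x$, the labels $\lambda(x)$ all have the same continuous distribution.

\begin{lemma}\label{lem:labels}
Let $x\in X\setminus P_F$.
\begin{enumerate}
\item With probability at least $1-p/2$, we have $\lambda(xg)=\lambda(xt^{\pi(g)})$ for all $g\in E^{2j}$.
\item The families $\Lambda_i=(\lambda(xg):g\in E^{2n},\ \pi(g)=i)$, for $i\in\Z$, are mutually independent.
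\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\in E^{2j}$, and write $y=xt^{\pi(g)}$ and $a=t^{-\pi(g)}g$, so that $xg=ya$. By \eqref{eq:folner},
\[
|\Omega(ya)\mathbin{\triangle}\Omega(y)|=\sum_{z\in X}\Bigl||\{\phi\in a\Phi:y\phi=z\}|-|\{\phi\in\Phi:y\phi=z\}|\Bigr|\le|a\Phi\mathbin{\triangle}\Phi|\le\delta|\Phi|.
\]
The labels $\lambda(ya)$ and $\lambda(y)$ differ only if the maximum of $\xi$ over $\Omega(ya)\cup\Omega(y)$ is attained in the symmetric difference, and this has probability at most $\delta$. Summing over $g$ gives (1).

Now let $g,g'\in E^{2n}$, and suppose that $\Omega(xg)$ meets $\Omega(xg')$. Then $xg\phi=xg'\phi'$ for some $\phi,\phi'\in\Phi$, so $x$ is fixed by $g\phi\phi'^{-1}g'^{-1}\in F$. Since $x\notin P_F$ this element lies in $N$, whence $\pi(g)=\pi(g')$. The families $\Lambda_i$ thus depend on disjoint sets of the variables $\xi_\omega$, which proves (2).
\end{proof}

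\begin{lemma}\label{lem:short}
A path in $X\setminus P_F$ of length $j$ and rise at least $j/4$ misses $W$ with probability at most $p$.
\end{lemma}
\begin{proof}
Let $x$ be the initial vertex, and put $c_i=\lambda(xt^i)$. By Lemma~\ref{lem:labels}(2), the $c_i$ with $|i|\le2n$ are independent with a common continuous distribution. In particular they are almost surely distinct. Call an integer $i\in[0,j/4]=[0,4rs]$ a \emph{peak} if $c_i>c_{i+b}$ whenever $0<|b|\le2r$.

If the $c_i$ are distinct and there is no peak, then starting from $i_0=2rs$ we can successively choose $i_1,\ldots,i_s$ with $0<|i_l-i_{l-1}|\le2r$ and $c_{i_0}<c_{i_1}<\cdots<c_{i_s}$. There are $(4r)^s$ candidate sequences of indices, and each satisfies these inequalities with probability at most $1/(s+1)!$. By \eqref{eq:s} and Lemma~\ref{lem:labels}(1), with probability at least $1-p$ there is a peak $i$ and moreover $\lambda(xg)=c_{\pi(g)}$ for all $g\in E^{2j}$.

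Suppose that this happens. Let $l$ be least with $\eta_l\ge i$, which exists because $\eta_j\ge j/4$. Then $a=\eta_l-i$ lies in $\{0,\ldots,r-1\}$. Since $j+3r\le2j$, we have $\lambda(x_lg)=c_{i+a+\pi(g)}$ for all $g\in E^{3r}$. Hence $x_l$ satisfies (W1), and it satisfies (W2) because $i$ is a peak.
\end{proof}

\begin{lemma}\label{lem:long}
A path in $X\setminus P_F$ of length $n$ and rise greater than $n/2$ misses $W$ with probability at most $p^k$.
\end{lemma}
\begin{proof}
Let $x$ be the initial vertex, and cut the path into $n/j$ blocks of length $j$. To the block from $x_{lj}$ to $x_{(l+1)j}$ we attach its \emph{base} $\eta_{lj}$ and the real interval $[\eta_{lj},\eta_{(l+1)j}]$, which is empty if the rise of the block is negative. These intervals cover $[0,n/2]$. Call a block \emph{steep} if its rise is at least $j/4$. The intervals of the other blocks have total length at most $n/4$, so those of the steep blocks cover a set of measure at least $n/4=9rjk$.

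Choose a maximal collection $\mathcal B$ of steep blocks whose bases are pairwise more than $4rj$ apart. The interval of any steep block lies in $[b-4rj,b+5rj]$ for the base $b$ of some member of $\mathcal B$. Comparing measures gives $|\mathcal B|\ge k$.

Whether a block with base $b$ misses $W$ is determined by the labels $\lambda(xg)$ with $g\in E^{n+3r}\subset E^{2n}$ and $|\pi(g)-b|\le r(j+3r)\le2rj$. For the members of $\mathcal B$ these ranges of $\pi(g)$ are disjoint, so the corresponding events are independent by Lemma~\ref{lem:labels}(2). Each has probability at most $p$ by Lemma~\ref{lem:short}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $Y\subset X\setminus P_F$ be finite. For each path $\gamma$ in $Y$ of length $n$ and rise greater than $n/2$, consider the event that $\gamma$ misses $W$. By Lemma~\ref{lem:long} its probability is at most $q=p^k=2^{-k}|E|^{-n}$. It is determined by the variables $\xi_{(y,i)}$ with $i\le|\Phi|$ and $y\in x_lE^{3r}\Phi$ for some vertex $x_l$ of $\gamma$.

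If the events for $\gamma$ and $\gamma'$ share a variable, then their vertices satisfy $x'_{l'}\in x_l(E^{3r}\Phi)(E^{3r}\Phi)^{-1}$ for some $l,l'$. The path $\gamma'$ is determined by $l'$, the vertex $x'_{l'}$ and its sequence of steps. For given $\gamma$ there are therefore at most
\[
D=(n+1)^2|E^{3r}\Phi|^2|E|^n
\]
such paths $\gamma'$. By \eqref{eq:k} we have $3qD\le1$, so Lemma~\ref{lem:lll} provides a $\lambda$ for which every path of length $n$ in $Y\setminus W$ has rise at most $n/2$. By Lemmas~\ref{lem:slow} and~\ref{lem:walls}, the set $Y$ is then a union of three $E$-graded sets.

Thus every finite subset of $X\setminus P_F$ has a $3$-colouring with no monochromatic closed path of non-zero rise. By compactness, $X\setminus P_F$ has such a colouring too.
\end{proof}

\section{The asymptotic dimension of actions of elementary amenable groups}\label{sec:ext}

Our upper bounds all come from the following inequality.

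\begin{theorem}\label{thm:ext}
Let $N$ be an amenable normal subgroup of a group $G$ such that $G/N$ is elementary amenable. Then every $G$-set $X$ satisfies
\[
\dim_GX\le\dim_NX+h(G/N).
\]
\end{theorem}

The proof reduces to the cases in which $G/N$ is finite or infinite cyclic. We first treat the cover $X\times G/N$.

\begin{lemma}\label{lem:cover}
Let $\pi:G\to Q$ be a surjective homomorphism with kernel $N$, where $Q$ is finite or $\Z$, and let $X$ be a $G$-set.
\begin{enumerate}
\item If $I\subset Q$ is finite and non-empty, then $\dim_G(X\times I)\le\dim_NX$.
\item If $Q=\Z$, then $\dim_G(X\times\Z)\le\dim_NX+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\sigma(q)\in\pi^{-1}(q)$ for each $q\in I$, and define an $|I|$-to-one map $f:X\times I\to X$ by $f(x,q)=x\sigma(q)^{-1}$. Given a scale $E$ of $G$, the hypothesis of Lemma~\ref{lem:pullback} holds for the scale
\[
E'=\{\sigma(q)g\sigma(q')^{-1}:g\in E,\ q,q'\in I,\ q\pi(g)=q'\}
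\]
of $N$. This proves (1).

Part (2) is a simple case of the Hurewicz-type theorem of Bell and Dranishnikov \cite{BD2}, but we give a direct proof. Suppose that $d=\dim_NX$ is finite, fix a scale $E$, and choose $r\ge1$ with $|\pi(g)|\le r$ for all $g\in E$. For $a\in\Z$ let $T_a=X\times\{ar,\ldots,ar+r-1\}$. These slabs are images of one another under automorphisms of the $G$-set $X\times\Z$. By (1) there is thus a function $\mu$ such that, for every scale $E'$, each $T_a$ is a union of $d+1$ sets that are $(E',\mu(E'))$-small. Let $E_1,\ldots,E_{d+2}$ and $M$ be given by Lemma~\ref{lem:union}(2).

When $a\equiv i\pmod{d+2}$, write $T_a$ as a union of $(E_i,\mu(E_i))$-small sets $U_{a,c}$, indexed by $c\in\{1,\ldots,d+2\}\setminus\{i\}$. The $d+2$ sets $U_c=\bigcup_{a\not\equiv c}U_{a,c}$ cover $X\times\Z$. Now $U_c$ misses every $T_a$ with $a\equiv c$, and $T_aE\subset T_{a-1}\cup T_a\cup T_{a+1}$. Each $E$-component of $U_c$ therefore lies in the union of the $U_{a,c}$ over $d+1$ consecutive values of $a$. These values are distinct modulo $d+2$, so the component has at most $M$ points.
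\end{proof}

Next we deal with the points that were set aside in Section~\ref{sec:graded}.

\begin{lemma}\label{lem:periodic}
Let $\pi:G\to\Z$ be a surjective homomorphism with kernel $N$, let $X$ be a $G$-set, and let $F\subset G$ be finite. Then $\dim_GP_F\le\dim_NX$.
\end{lemma}
\begin{proof}
Let $L\ge1$ be a common multiple of the integers $\pi(f)$ with $f\in F\setminus N$, and let $I=\{0,\ldots,L-1\}$. Each $x\in P_F$ is fixed by an element $f_x$ that is a power of an element of $F\setminus N$ and has $\pi(f_x)=L$. Only finitely many elements of $G$ occur as $f_x$.

Consider the natural bijection from $P_F\times\Z/L\Z$ to the subset $P_F\times I$ of $X\times\Z$. Suppose that $x,y\in P_F$ and $a,b\in I$, and that $(y,b)=(x,a)g$ in $X\times\Z/L\Z$. Then $b=a+\pi(g)+iL$ for some integer $i$ with $|i|\le|\pi(g)|+1$, and $(y,b)=(x,a)f_x^ig$ in $X\times\Z$. As $g$ ranges over a scale, the elements $f_x^ig$ range over a finite set, so Lemma~\ref{lem:pullback} applies to this bijection. Combining it with Corollary~\ref{cor:descent} and Lemma~\ref{lem:cover}(1), we obtain
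\[
\dim_GP_F\le\dim_G(P_F\times\Z/L\Z)\le\dim_G(X\times I)\le\dim_NX.\qedhere
\]
\end{proof}

The three pieces from Proposition~\ref{prop:three} can be recombined at no cost in dimension, because their number does not depend on the scale. The same principle underlies \cite[Proposition 3.1]{DT}.

\begin{proposition}\label{prop:Z}
Let $\pi:G\to\Z$ be a surjective homomorphism with amenable kernel $N$. Then every $G$-set $X$ satisfies $\dim_GX\le\dim_NX+1$.
\end{proposition}
\begin{proof}
Suppose that $d=\dim_NX$ is finite, and fix a scale $E$. By Lemma~\ref{lem:cover}(2) there is a function $\mu$ such that, for every scale $E'$, the set $X\times\Z$ is a union of $d+2$ sets that are $(E',\mu(E'))$-small. Let $E_1,E_2,E_3$ and $M$ be given by Lemma~\ref{lem:union}(2). Applying Proposition~\ref{prop:three} to the scale $E_1\cup E_2\cup E_3$, we find a finite set $F$ and a decomposition $X\setminus P_F=A_1\cup A_2\cup A_3$ in which $A_i$ is $E_i$-graded, say by $\theta_i$.

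The injection $A_i\to X\times\Z$ given by $x\mapsto(x,\theta_i(x))$ satisfies the hypothesis of Lemma~\ref{lem:pullback}, with both scales equal to $E_i$. Hence $A_i$ is a union of $(E_i,\mu(E_i))$-small sets $A_{i,1},\ldots,A_{i,d+2}$. By the choice of the $E_i$, each set $U_c=A_{1,c}\cup A_{2,c}\cup A_{3,c}$ is $(E,M)$-small.

By Lemma~\ref{lem:periodic} there is some $M'$ for which $P_F$ is a union of $(E^{M+1},M')$-small sets $V_1,\ldots,V_{d+2}$. The $d+2$ sets $U_c\cup V_c$ cover $X$, and they are $(E,M+M'|E|^M)$-small by Lemma~\ref{lem:union}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $\mathcal C$ be the class of elementary amenable groups $Q$ such that the inequality holds for all $G$, $N$ and $X$ with $N$ amenable and $G/N\cong Q$. It contains the finite groups by Corollary~\ref{cor:descent} and Lemma~\ref{lem:cover}(1), and it contains $\Z$ by Proposition~\ref{prop:Z}. It is closed under directed unions, by \eqref{eq:directed} and the monotonicity of the Hirsch length.

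To see that $\mathcal C$ is closed under extensions, suppose that $N\le K\lhd G$ with $K/N$ and $G/K$ in $\mathcal C$. Then $K$ is amenable, so
\[
\dim_GX\le\dim_KX+h(G/K)\le\dim_NX+h(K/N)+h(G/K)=\dim_NX+h(G/N).
\]
It follows that $\mathcal C$ contains every elementary amenable group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schreier}]
Every action of the trivial group has dimension $0$, so Theorem~\ref{thm:ext} gives $\dim_GX\le h(G)$ for every $G$-set $X$. By Lemma~\ref{lem:dictionary}, every sequence of Schreier graphs of $G$ has asymptotic dimension at most $h(G)$ uniformly. A failure of uniformity for the collection of all Schreier graphs would be witnessed by a sequence, so the same holds for that collection. In particular $\asdim G\le h(G)$, and the reverse inequality is Corollary~\ref{cor:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:marked}]
Put $d=\sup_{L\in\mathcal L}h(L)$. Lemma~\ref{lem:limit} and Corollary~\ref{cor:lower} give $\asdim X\ge d$. Suppose that the inequality is strict. By Lemma~\ref{lem:dictionary} there is a scale $E$ of the free group of rank $m$, and for each $M$ an index $n_M$, such that $G_{n_M}$ is not a union of $d+1$ sets that are $(E,M)$-small. In particular $|G_{n_M}|>M$, so $n_M\to\infty$. Choose an infinite set $J\subset\N$ along which $G_{n_M}$ converges to some $L\in\mathcal L$.

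Let $G\le\prod_{M\in J}G_{n_M}$ be the usual diagonal product, whose $i$th generator is the sequence of $i$th generators of the factors. A word that is trivial in $G$ is trivial in $L$, so $G$ maps onto $L$. A word that is trivial in $L$ is trivial in all but finitely many factors, so the kernel of this map is locally finite. Hence $G$ is elementary amenable with $h(G)=h(L)\le d$. The groups $G_{n_M}$ with $M\in J$ are quotients of $G$, so by Theorem~\ref{thm:schreier} there is some $M_0$ such that each is a union of $d+1$ sets that are $(E,M_0)$-small. For $M\ge M_0$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:lower} and Lemma~\ref{lem:limit} give $h(G)\le\asdim G\le\asdim\Box_{(N_n)}G$. Theorem~\ref{thm:schreier} and Lemma~\ref{lem:dictionary} give $\asdim\Box_{(N_n)}G\le h(G)$.
\end{proof}

\end{document}
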